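\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,array,tikz}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\nil}{\varnothing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\add}{\mathsf{add}}

\begin{document}

\title[Convex $g$-fans of rank 3 via words]{Convex $g$-fans of rank 3 via words:\\ A short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite dimensional algebra is $g$-convex when the simplices spanned by the $g$-vectors of its $2$-term silting complexes fill a convex polytope. Aoki, Higashitani, Iyama, Kase and Mizuno showed that such algebras of rank $3$ have exactly $61$ $g$-fans up to isomorphism. We give a short proof which needs no computer. We encode each fan by six words in three letters, realize it by the monomial algebra spanned by the factors of these words, and count the systems of words by hand. The proof also characterizes the $61$ fans by a local combinatorial condition.
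\end{abstract}

\maketitle

\section{Introduction}

The $g$-vectors of the $2$-term presilting complexes over a finite dimensional algebra $A$ span the cones of a nonsingular fan, the \emph{$g$-fan} of $A$ \cite{AIR,DIJ}. Cutting each maximal cone at its primitive generators gives a simplex, and $A$ is \emph{$g$-convex} if the union of these simplices is convex. This notion comes from \cite{AHIKM1}, where the seven convex $g$-fans of rank $2$ were found; see also \cite{AHIKM2}. Rank $3$ was settled in \cite{AHIKM3}. Our purpose is to give a simpler proof of that result.

Throughout, $K$ is a field and $\{i,j,k\}=\{1,2,3\}$. Let $(A,e)$ be a basic finite dimensional $K$-algebra with a complete set $e=(e_1,e_2,e_3)$ of primitive orthogonal idempotents. Its $g$-fan $\Sigma(A,e)$ is placed in $\R^3$ by $[e_iA]\mapsto\be_i$. Let $l_{ij}$ and $r_{ij}$ be the least numbers of generators of $e_iAe_j$ over $e_iAe_i$ and over $e_jAe_j$ respectively. Put $h_{ij}=0$ if $e_iAe_j\subseteq\rad^2A$ and $h_{ij}=1$ otherwise, and set
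\[
d_{ij}=(l_{ij},r_{ij},h_{ij}),\qquad d(A,e)=(d_{ij})_{i\ne j}.
\]
An isomorphism of sign-coherent fans preserves the lattice and the pair $\{\pm\sigma_+\}$, where $\sigma_+=\R^3_{\ge0}$. So the isomorphism classes are the orbits of $G=\mathfrak S_3\times\{\pm1\}$.

\begin{theorem}[{\cite[Theorem 1.5]{AHIKM3}}]\label{main}
\leavevmode
\begin{enumerate}[\rm(1)]
\item For a $g$-convex algebra $(A,e)$ of rank $3$, the datum $d(A,e)$ determines $\Sigma(A,e)$.
\item The convex $g$-fans of rank $3$ fall into exactly $61$ isomorphism classes of sign-coherent fans.
\end{enumerate}
\end{theorem}

Explicit representatives are given in Tables \ref{tab:37} and \ref{tab:24}. We describe them by words in the letters $1,2,3$. A \emph{factor} of a word $w$ is a nonempty block $u$ of consecutive letters, and we write $u\subseteq w$. A word \emph{from $i$ to $j$} begins with $i$ and ends with $j$. The empty word is $\nil$.

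\begin{definition}
A \emph{system} is a family $w=(w_{ij})_{i\neq j}$ in which $w_{ij}$ is $\nil$ or a word from $i$ to $j$. Its \emph{reverse} $w^*$ has as $(j,i)$-entry the word $w_{ij}$ read backwards. The pair $(w_{ij},w_{kj})$ is \emph{column $j$} of $w$, and $(w_{ij},w_{ik})$ is \emph{row $i$}. We call $w$ \emph{admissible} if, both for $w$ and for $w^*$, each column appears in Table \ref{tab:columns} for a suitable order of $i,k$ and satisfies the condition stated there. The group $G$ acts on admissible systems by renaming letters and by reversal.
\end{definition}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|l|l}
Type & $(w_{ij},w_{kj})$ & Condition\\ \hline\hline
0 & $(\nil,\nil)$ & \\ \hline
I & $(ij,\nil)$, $(ij,kij)$, $(ikij,kij)$, $(iij,kiij)$, $(ikkij,kkij)$ & \\
 & $(iij,\nil)$ & $w_{ki}=\nil$\\
 & $(ij,kkij)$ & $ik\not\subseteq w_{ik}$\\ \hline
II & $(ijj,\nil)$, $(ijj,kijj)$ & \\ \hline
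III & $(ij,kj)$, $(ijkj,kj)$, $(ijkj,kjij)$ & \\ \hline
IV & $(ijkkj,kkj)$ & \\
 & $(ij,kkj)$ & $w_{ik}=\nil$\\ \hline
\end{tabular}
\medskip
\caption{The admissible columns.}\label{tab:columns}
\end{table}

For a system $w$, let $A_w$ be the monomial algebra whose basis consists of the three letters, which are the idempotents $e_1,e_2,e_3$, and all factors of the $w_{ij}$. For a letter $p$, the product of basis words $up$ and $pu'$ is $upu'$ if this is a basis word. All other products of basis words vanish.

Every finite $g$-fan of rank $3$ is a \emph{crossing fan} (Definition \ref{def:crossing}): roughly, two planes of walls cross at each ray. Theorem \ref{main} follows from the next result.

\begin{theorem}\label{words}
\leavevmode
\begin{enumerate}[\rm(1)]
\item There is an injective $G$-equivariant map $\Sigma\mapsto w(\Sigma)$ from convex crossing fans to admissible systems.
\item If $w$ is admissible, then $A_w$ is $g$-convex and $w(\Sigma(A_w,e))=w$.
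\end{enumerate}
Hence, over any field, the convex $g$-fans of rank $3$ are exactly the convex crossing fans, and they correspond bijectively to admissible systems.
\end{theorem}

\medskip\noindent
{\bf Strategy.}
The proof in \cite{AHIKM3} determines the fans in one orthant in fourteen cases, derives a list of compatibility constraints, and obtains $66$ candidates by computer. Five are excluded by ring theory, and an algebra is listed for each of the others. We keep the decomposition into orthants, which goes back to \cite{Ao}, and proceed as follows.

\smallskip
{\bf (1) One orthant.}
The fifteen fans attached below to Table \ref{tab:columns} were found in \cite[Theorem 1.6]{AHIKM3}. The use of the two extreme cones of an orthant, of supporting planes and of reduction at a ray is also taken from there. We derive the list again in five short cases.

\smallskip
{\bf (2) Gluing.}
The word $w_{ij}$ records the planes which cross the quadrant $\cone\{\be_i,-\be_j\}$. It can be read from either adjacent orthant, and the two readings must agree. Together with the three conditions in Table \ref{tab:columns}, this replaces both the list of constraints and the ring theory. What remains can be counted by hand.

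\smallskip
{\bf (3) Realization.}
One computation with stable modules treats all the algebras $A_w$ together.

\smallskip
The crossing property of $g$-fans is known. It follows from $\tau$-tilting reduction \cite{J}, \cite[Theorem 4.11]{AHIKM1}, and it underlies Mizuno's extension of Reading's shards to $g$-fans \cite[Section 2.4]{M}. A result related to step (3) is the $g$-convexity of representation-finite gentle algebras \cite{Be}; our algebras are not all gentle. No result of \cite{AHIKM1,AHIKM2,AHIKM3} is used in the proofs.

\section{Preliminaries}

\subsection{Fans and $g$-fans}
Cones of dimension $2$ and $3$ of a fan in $\R^3$ are called \emph{walls} and \emph{chambers}. Rays are identified with their primitive vectors, and $[u|v|\cdots]$ is the cone spanned by $u,v,\dots$. Two rays are \emph{neighbours} if they span a wall. A fan is \emph{sign-coherent} if it contains $\pm\sigma_+$ and each cone lies in an orthant.

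Let $\Sigma$ be a finite complete nonsingular fan. The \emph{form} of a chamber is the linear form with value $1$ on its rays. These forms glue to a function $\phi\colon\R^3\to\R$, and $\Sigma$ is \emph{convex} if $\{\phi\le1\}$ is convex, that is, if $\phi$ is a convex function. This may be tested locally along each wall. If $\Sigma$ is convex, then
\begin{equation}\label{eq:convex}
\phi(u+v)\le2\quad\text{and}\quad f(v)\le1\qquad\text{for all rays $u,v$ and all forms $f$ of chambers.}
\end{equation}

We use the following standard facts. Modules are finite dimensional right modules.
\begin{enumerate}[(F1)]
\item $\Sigma(A,e)$ is a nonsingular sign-coherent fan, and $\Sigma(A^{\rm op},e)=-\Sigma(A,e)$ \cite{AIR,DIJ}. It is finite if and only if it is complete \cite[Theorem 4.7]{As}. Both hold if $A$ is $g$-convex, since the $\pm\be_i$ are rays.
\item If $U\oplus V$ is a basic silting complex, then replacing each indecomposable summand of $U$ by the cone of its minimal left $\add V$-approximation gives a basic silting complex with the same number of summands, and dually \cite{AI}. If $V$ is $2$-term presilting and $A\to U_0\to V_0\to A[1]$ is a triangle whose last map is a right $\add V$-approximation, then $U_0\oplus V$ is $2$-term silting \cite[proof of Proposition 2.16]{Ai}.
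\item For $\theta\in\R^3$ put $\theta(M)=\sum_p\theta_p\dim_KMe_p$. A module $M\neq0$ is \emph{$\theta$-semistable} (\emph{$\theta$-stable}) if $\theta(M)=0$ and $\theta(L)\le0$ ($\theta(L)<0$) for all nonzero proper submodules $L$. Semistable modules are filtered by stable ones, which are bricks. Let $\Theta_M$ be the set of $\theta$ for which $M$ is semistable. The interiors of the chambers of $\Sigma(A,e)$ are the connected components of the complement of the closure of $\bigcup_{M\ne0}\Theta_M$ \cite[Theorem 1.4]{As}; see also \cite{BST}.
\item A \emph{string algebra} is a monomial algebra with at most two arrows into and at most two arrows out of each vertex, in which each arrow has nonzero product with at most one arrow on each side. Its indecomposable modules are string and band modules, given by finite and cyclic reduced walks avoiding the relations \cite[Section 3]{BR}. The sources (\emph{peaks}) of the walk give the top of the module, and the sinks (\emph{deeps}) give the socle.
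\end{enumerate}

The following observation is also used in \cite[Section 3]{AHIKM3}.

\begin{lemma}\label{lem:d}
The fan $\Sigma(A,e)$ has walls $[\be_i\,|\,l_{ij}\be_i-\be_j]$ and $[-\be_j\,|\,\be_i-r_{ij}\be_j]$. It has a chamber $[\be_i\,|\,\be_k\,|\,p\be_i+q\be_k-\be_j]$, where $p=0$ if and only if $h_{ij}=0$.
\end{lemma}

\begin{proof}
Since $\Hom_A(e_jA,e_iA)=e_iAe_j$, the walls come from the left mutation of $A$ keeping only $e_iA$ and the right mutation of $A[1]$ keeping only $e_jA[1]$. The chamber comes from the left mutation keeping $e_iA\oplus e_kA$. Here $p$ is the least number of generators of the left $e_iAe_i$-module $e_iAe_j/e_iAe_kAe_j$. By Nakayama's lemma this bimodule vanishes if and only if $e_iAe_j\subseteq\rad^2A$.
\end{proof}

\subsection{The crossing property}

\begin{definition}\label{def:crossing}
A \emph{crossing fan} is a finite complete nonsingular sign-coherent fan in $\R^3$ in which every ray $v$ lies in chambers $[v|u_1|u_2]$ and $[v|u_1'|u_2']$ such that
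\[
\sigma_+\subseteq\R v+\cone\{u_1,u_2\}\qquad\text{and}\qquad u_1+u_1',\ u_2+u_2'\in\Z v .
\]
We call them the \emph{top} and the \emph{bottom} chamber at $v$.
\end{definition}

For small $\varepsilon>0$, these chambers contain $v+\varepsilon(1,1,1)$ and $v-\varepsilon(1,1,1)$ in their interiors. Hence they are unique, and $-\Sigma$ is a crossing fan with top and bottom exchanged.

\begin{lemma}\label{lem:crossing}
Every finite $g$-fan of rank $3$ is a crossing fan.
\end{lemma}

\begin{proof}
Let $V$ be the indecomposable $2$-term presilting complex with $g$-vector $v$. Take the triangle $A\to U_0\to V_0\to A[1]$ of (F2) as a direct sum of triangles for $e_1A,e_2A,e_3A$. Let $U_1,U_2$ be the indecomposable summands of $U_0$ other than $V$, with $g$-vectors $u_1,u_2$. The three triangles give $\sigma_+\subseteq\R v+\cone\{u_1,u_2\}$.

For $p=1,2$, let $U_p'$ be the cone of the minimal left $\add V$-approximation $U_p\to V_p$. Then $V\oplus U_1'\oplus U_2'$ is silting, and the classes of $U_p$ and $U'_p$ add up to a multiple of $v$. As $\Hom(U_p,U_0[1])=0$, each map $U_p\to A[1]$ factors through $V_0$, and hence through $V_p$. Therefore $\Hom(U_p',A[2])=0$. Since $U_p'$ lies in degrees $-2,-1,0$, it is isomorphic to a $2$-term complex.
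\end{proof}

\subsection{Convexity in rank two}
Let $\Sigma$ be a convex crossing fan. The cones containing a ray $v$ give a complete nonsingular fan $\Sigma/v$ in $\R^3/\R v$. The top and bottom chambers become two opposite quadrants of this plane. We call the other two its \emph{side quadrants}. We also put $\mathbb U_{ij}=\cone\{\be_i,-\be_j\}$. Part (2) below is the rank $2$ list of \cite{AHIKM1}.

\begin{lemma}\label{lem:rank2}
\leavevmode
\begin{enumerate}[\rm(1)]
\item If $[u|v|v']$ and $[u'|v|v']$ are distinct chambers, then $u+u'=\lambda v'+\mu v$ with integers $\lambda,\mu\ge0$ such that $\lambda+\mu\le2$.
\item Let $\cone\{u,u'\}$ be $\mathbb U_{ij}$ or a side quadrant of $\Sigma/v$, with $u,u'$ primitive. The set of rays in its interior is empty or is one of $\{u+u'\}$, $\{2u+u',u+u'\}$, $\{u+u',u+2u'\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Nonsingularity gives such a relation with $\lambda,\mu\in\Z$. Two adjacent cones of $\Sigma/v$ lie in a closed half-plane, so $\lambda\ge0$. Likewise $\mu\ge0$. Then $\lambda+\mu=\phi(u+u')\le2$.

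(2) In the plane fan in question, the sum of the two rays next to a ray $z$ is $\lambda_zz$, where $\lambda_z\le2$ by \eqref{eq:convex} or by (1). A nonsingular subdivision of $\cone\{u,u'\}$ arises by repeatedly inserting the sum of two consecutive rays. Indeed, the first interior ray with the largest coordinate sum in the basis $u,u'$ is the sum of the rays next to it, and can be removed. An inserted ray has $\lambda_z=1$, and the insertion raises the two adjacent values by $1$. Starting from $(0,0)$, the sequence of values becomes $(1,1,1)$, and then $(2,1,2,1)$ or $(1,2,1,2)$. A further insertion would create a $3$.
\end{proof}

\section{The words $w(\Sigma)$ on the coordinate quadrants}

\subsection{The definition of $w(\Sigma)$}
Put $O_j=\cone\{\be_i,\be_k,-\be_j\}$. The orthants other than $\pm\sigma_+$ are the $\pm O_j$, and $\mathbb U_{ij}$ is the common face of $O_j$ and $-O_i$.

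Let $\Sigma$ be a crossing fan and $v$ a ray in the relative interior of $\mathbb U_{ij}$. The top chamber at $v$ is the chamber in $O_j$ which contains $v+\varepsilon\be_i$ for small $\varepsilon>0$. One of its walls through $v$ lies in $\mathbb U_{ij}$. Let $H_v$ be the plane spanned by the other. For a word $u$, let $u^\perp$ be the plane $\sum_pc_p\theta_p=0$, where $c_p$ is the number of letters $p$ in $u$.

\begin{definition}
A \emph{label} of $\mathbb U_{ij}$ is a word $w_{ij}$ of the shape $\nil$, $ik^pj$, $ik^qik^pj$ or $ik^pjk^qj$ $(p,q\ge0)$ such that
\[
\{H_v\mid v\text{ is a ray in the relative interior of }\mathbb U_{ij}\}=\{u^\perp\mid u\subseteq w_{ij},\ u\text{ is from $i$ to $j$}\}.
\]
If all six labels exist, we put $w(\Sigma)=(w_{ij})$.
\end{definition}

The planes determine the shape and the exponents, so a label is unique. By the crossing property, $H_v$ is also spanned by a wall of the bottom chamber at $v$, which lies in $-O_i$. This gives the gluing rule
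\begin{equation}\label{eq:glue}
w(-\Sigma)=w(\Sigma)^* .
\end{equation}

\subsection{The fan $\Sigma(C)$ of a column}\label{sec:fans}
When working in $O_j$, we write $(x,y,t)$ for $x\be_i+y\be_k-t\be_j$, and put
\begin{gather*}
X=(1,0,0),\quad Y=(0,1,0),\quad o=(0,0,1),\quad m=(1,1,1),\quad n=(2,1,2),\quad z=(1,1,2),\\
a_1=(1,0,1),\quad a_2=(2,0,1),\quad b_{1/2}=(0,1,2),\quad b_1=(0,1,1),\quad b_2=(0,2,1).
\end{gather*}
Let $C=(w_{ij},w_{kj})$ be a pair in Table \ref{tab:columns}. Let $r$ be the number of letters $i$ in $w_{ij}$, and $r'$ the number of letters $k$ in $w_{kj}$. Put
\[
s=x+y-t,\qquad f_0=t+(1-r)x+(1-r')y.
\]
Thus $s$ is the form of $\sigma_+$. We define a subdivision $\Sigma(C)$ of $O_j$.

In type I, both entries are suffixes of the longer one. Cut $O_j$ by the planes $u^\perp$, where $u$ runs over the suffixes of that word of length at least $2$. A suffix with $p$ letters $i$ and $q$ letters $k$ gives the wall $[(1,0,p)|(0,1,q)]$. The chamber containing $o$ has form $f_0$, and all the others have form $x+y$.

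The other types are given by Table \ref{tab:fans} and the following rule; see Figure \ref{fig:fans}. If $w_{ij}$ is $ijkj$ or $ijkkj$, start from the fan with $w_{ij}=ij$. Divide its chamber $[a_1|v|X]$, where $v=m$ or $v=n$, into $[a_1|v|a_2]$ with form $f_0$ and $[a_2|v|X]$ with form $s$. If $w_{kj}=kjij$, divide $[b_1|m|Y]$ at $b_2$ in the same way.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|l|l}
$C$ & Chambers & Forms\\ \hline\hline
$(\nil,\nil)$ & $[o|X|Y]$ & $t+x+y$\\ \hline
$(ijj,\nil)$ & $[o|a_1|Y]$, $[a_1|a_2|Y]$ & $t+y$\\
 & $[a_2|X|Y]$ & $s$\\ \hline
$(ijj,kijj)$ & $[o|a_1|b_1]$, $[a_1|b_1|b_2]$, $[a_1|b_2|m]$, $[a_1|m|a_2]$ & $t$\\
 & $[b_2|m|Y]$, $[m|a_2|Y]$, $[a_2|X|Y]$ & $s$\\ \hline
$(ij,kj)$ & $[o|a_1|b_1]$, $[a_1|m|b_1]$ & $t$\\
 & $[m|X|Y]$;\quad $[a_1|m|X]$;\quad $[b_1|m|Y]$ & $s$;\quad $x$;\quad $y$\\ \hline
$(ij,kkj)$ & $[o|a_1|b_{1/2}]$, $[a_1|b_{1/2}|z]$, $[a_1|z|n]$ & $t-y$\\
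 & $[b_1|b_{1/2}|z]$, $[b_1|z|n]$, $[b_1|n|m]$, $[b_1|m|Y]$ & $y$\\
 & $[m|X|Y]$, $[n|m|X]$ & $s$\\
 & $[a_1|n|X]$ & $x-y$\\ \hline
\end{tabular}
\medskip
\caption{The fans $\Sigma(C)$ of types 0, II, III and IV.}\label{tab:fans}
\end{table}

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.25,font=\small]
\begin{scope}
\draw[->] (0,0)--(2.5,0) node[right]{$X$};
\draw[->] (0,0)--(0,2.4) node[above]{$Y$};
\draw (1,0)--(1,2.4) (2,0)--(2,2.4) (1,0)--(0,1) (2,0)--(0,2) (1,0)--(0,2);
\node[below left] at (0,0){$o$}; \node[below] at (1,0){$a_1$}; \node[below] at (2,0){$a_2$};
\node[left] at (0,1){$b_1$}; \node[left] at (0,2){$b_2$}; \node[above right] at (1,1){$m$};
\node at (1.2,-0.65){II};
\end{scope}
\begin{scope}[xshift=3.7cm]
\draw[->] (0,0)--(2.5,0) node[right]{$X$};
\draw[->] (0,0)--(0,2.4) node[above]{$Y$};
\draw (1,0)--(1,2.4) (0,1)--(2.5,1) (1,0)--(0,1);
\draw[dashed] (2,0)--(0,2);
\node[below left] at (0,0){$o$}; \node[below] at (1,0){$a_1$}; \node[below] at (2,0){$a_2$};
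\node[left] at (0,1){$b_1$}; \node[left] at (0,2){$b_2$}; \node[above right] at (1,1){$m$};
\node at (1.2,-0.65){III};
\end{scope}
\begin{scope}[xshift=7.4cm]
\draw[->] (0,0)--(2.5,0) node[right]{$X$};
\draw[->] (0,0)--(0,2.4) node[above]{$Y$};
\draw (1,0)--(1,2.4) (0,1)--(2.5,1) (0,0.5)--(2.5,0.5) (1,0)--(0,1) (1,0)--(0,0.5) (0,1)--(1,0.5);
\draw[dashed] (1,0.5)--(2,0);
\node[below left] at (0,0){$o$}; \node[below] at (1,0){$a_1$}; \node[below] at (2,0){$a_2$};
\node[left] at (0,1){$b_1$}; \node[left] at (0,0.5){$b_{1/2}$}; \node[above right] at (1,1){$m$};
\node[above right] at (1,0.5){$n$}; \node at (0.45,0.4){$z$};
\node at (1.2,-0.65){IV};
\end{scope}
\end{tikzpicture}
\caption{The section $t=1$ for $(ijj,kijj)$, $(ij,kj)$ and $(ij,kkj)$. The words $ijkj$, $kjij$ and $ijkkj$ add the dashed walls.}\label{fig:fans}
\end{figure}

\begin{lemma}\label{lem:labels}
If a crossing fan restricts to $\Sigma(C)$ on $O_j$, then the labels of $\mathbb U_{ij}$ and $\mathbb U_{kj}$ are the entries of $C$.
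\end{lemma}

\begin{proof}
In type I, the plane at $(1,0,p)$ is $u^\perp$ for the shortest suffix $u$ with $p$ letters $i$, and similarly at $(0,1,q)$. In types II, III and IV, the plane at $a_1$ is $x=t$. The plane at $a_2$, if this is a ray, is $x=2t$, $x+y=2t$ and $x+2y=2t$ respectively. For $(ijj,kijj)$, the planes at $b_1,b_2$ are $x+y=t$ and $x+y=2t$. Type III is symmetric in $i,k$. In type IV, the planes at $b_1,b_{1/2}$ are $y=t$ and $2y=t$. These are the required planes $u^\perp$.
\end{proof}

\subsection{Factors in an admissible system}

\begin{lemma}\label{lem:factor}
Let $w$ be admissible and $p\ne q$. If a word from $p$ to $q$ is a factor of some entry of $w$, then it is a factor of $w_{pq}$.
\end{lemma}

\begin{proof}
Table \ref{tab:columns}, in either order of $i,k$, shows that a factor of $w_{ij}$ from $k$ to $j$ is a factor of $w_{kj}$. By reversal, a factor of $w_{ij}$ from $i$ to $k$ is a factor of $w_{ik}$. A factor of $w_{ij}$ from $j$ to $k$ lies in a prefix from $i$ to $k$, hence in $w_{ik}$, and hence in $w_{jk}$. Factors from $k$ to $i$ are treated dually, and $w_{ij}$ has no factor from $j$ to $i$.
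\end{proof}

\section{Proof of Theorem \ref{words}}

\subsection{The fan in one orthant}
For the moment we allow two more pairs of type I, namely
\begin{equation}\label{eq:extra}
(iij,kkiij)\quad\text{and}\quad(ikij,kikij).
\end{equation}
The definition of $\Sigma(C)$ and Lemma \ref{lem:labels} apply to them unchanged.

\begin{proposition}\label{prop:orthant}
Let $\Sigma$ be a convex crossing fan. For a suitable order of $i,k$, its restriction to $O_j$ is $\Sigma(C)$ for a pair $C$ in Table \ref{tab:columns} or in \eqref{eq:extra}.
\end{proposition}

\begin{proof}
We draw cones in the plane $t=1$, with $X$ to the east and $Y$ to the north. At a ray $v$ with $t>0$, the top chamber contains the directions north and east, and the bottom chamber contains south and west. This has two consequences.
\begin{enumerate}[(a)]
\item No wall has positive slope.
\item A horizontal or vertical wall $[u|v]$ bounds the top or the bottom chamber at $v$. So it continues through $v$ as a wall $[v|\gamma v-u]$. If $v$ is interior to $O_j$, then $\gamma\in\{1,2\}$ by sign-coherence and \eqref{eq:convex}.
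\end{enumerate}

By Lemma \ref{lem:rank2}(2), the rays inside $\mathbb U_{ij}$ are none, or $a_1$ alone, or $a_1$ and one of $a_2$, $(1,0,2)$. Similarly for $\mathbb U_{kj}$. Let $(1,0,r)$ and $(0,1,r')$ be the neighbours of $o$ in these two quadrants. The top chamber at $o$ is $[o|(1,0,r)|(0,1,r')]$. It is the only chamber in $O_j$ containing $o$, and its form is $f_0$.

By Lemma \ref{lem:rank2}(1), the chamber adjacent to $\sigma_+$ along $[X|Y]$ has third ray $(p,q,1)$ with $p,q\ge0$ and $p+q\le2$. We may assume $p\ge q$, so this ray is $o$, $a_1$, $a_2$ or $m$. If it is $m$, then $[m|X|Y]$ is the top chamber at $m$. By (b) the bottom chamber is then $[m|\alpha m-Y|\beta m-X]$ with $\alpha,\beta\in\{1,2\}$, and we may assume $\alpha\ge\beta$.

\smallskip
\emph{Case 0: the ray is $o$.} Then $O_j$ is a chamber.

\smallskip
\emph{Case I: the ray is $a_1$.} The form of $[a_1|X|Y]$ is $x+y$. By \eqref{eq:convex}, the rays in $O_j$ other than $o$ are $(1,0,p)$ with $0\le p\le r$ and $(0,1,q)$ with $0\le q\le r'$. They lie on two parallel segments, and the chambers not containing $o$ triangulate the strip between these. So the inner walls $[(1,0,p)|(0,1,q)]$ form a sequence in which $(p,q)$ moves from $(1,0)$ to $(r,r')$ by unit steps. Start with the word $ij$, and prefix $i$ or $k$ whenever $p$ or $q$ increases. Since $r,r'\le2$, we obtain one of
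\[
ij,\quad iij,\quad kij,\quad kkij,\quad kiij,\quad ikij,\quad ikkij,\quad kkiij,\quad kikij.
\]
These are the longer entries of the nine pairs of type I.

\smallskip
\emph{Case II: the ray is $a_2$.} Then $r=1$. The top chamber at $Y$ is $\sigma_+$, so $X$ and $o$ span a side quadrant of $\Sigma/Y$. By Lemma \ref{lem:rank2}, the neighbours of $Y$ in it are $X,a_2,v,v'$, where
\[
X+v=a_2+\mu Y,\qquad a_2+v'=2v,\qquad \mu\in\{0,1\}.
\]
If $\mu=0$, then $v=a_1$ and $v'=o$, and we get $\Sigma(ijj,\nil)$. If $\mu=1$, then $v=m$ and $v'=b_2$. Hence $r'=1$ and $f_0=t$, so all rays have $t\le1$. The top chamber at $m$ is $[m|Y|a_2]$, so the bottom chamber is $[m|a_1|b_2]$. The two remaining triangles $[a_1|b_1|b_2]$ and $[a_1|m|a_2]$ contain no further ray. We get $\Sigma(ijj,kijj)$.

\smallskip
\emph{Case III: the ray is $m$, and $\alpha=\beta=1$.} The chamber $[m|a_1|b_1]$ has form $t$, so $r=r'=1$. It remains to fill $[a_1|m|X]$ and its mirror image. If $a_2$ is not a ray, this cone is the top chamber at $a_1$. Otherwise that chamber is $[a_1|m|a_2]$, and $[a_2|m|X]$ contains no further ray because $s\le1$ on rays. We get a fan of type III.

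\smallskip
\emph{Case IV: the ray is $m$, and $\alpha=2$.} Then $[m|n]$ is a vertical wall. By (b) it continues to $n-m=a_1$ or to $2n-m=3a_1+Y$. The latter is not a ray, since its sum with the ray $-Y$ has $\phi\geq3$. So $[n|a_1]$ is a wall, and $r\ge1$.

The northern neighbour $n$ and the western neighbour $a'=(r-1,0,r)$ of $a_1$ span a side quadrant of $\Sigma/a_1$. By (a), $[n|a']$ is not a wall. So by Lemma \ref{lem:rank2}(2), $a_1$ has a neighbour $v=n+a'-\mu a_1$ with $\mu\in\Z$, and $\mu\le1$ by \eqref{eq:convex}. Thus
\[
v=(c,1,c+1)\qquad\text{with}\qquad c=r+1-\mu\ge r .
\]
The segment from $a'$ to $v$ also has positive slope, so it is not a wall. By Lemma \ref{lem:rank2}, the neighbours of $a_1$ in this quadrant must therefore be $n,\ v,\ 2v-n,\ a'$. In particular $[n|v]$ is a wall. It joins the points $(1,\frac12)$ and $(\frac c{c+1},\frac1{c+1})$, so (a) forces $c=1$. Hence $v=z$, $2v-n=b_{1/2}$ and $(r,r')=(1,2)$.

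By symmetry, $\beta=2$ would give $(r,r')=(2,1)$. So $\beta=1$, and $[m|n|b_1]$ is a chamber with form $y$. Since $y\le1$ on rays, $[b_1|m|Y]$ contains no further ray, and the only further ray in $[b_1|b_{1/2}|n]$ is $z$. This gives the four chambers with form $y$ in Table \ref{tab:fans}. By (b), the horizontal wall $[z|n]$ continues to $n-z=X$, because $s(2n-z)=2$. Thus $[n|m|X]$ is the top chamber at $n$. Finally, $[a_1|n|X]$ is filled as in Case III, with $n$ in place of $m$. We get a fan of type IV.
\end{proof}

\subsection{Proof of Theorem \ref{words}(1)}
Let $\Sigma$ be a convex crossing fan. By Proposition \ref{prop:orthant} and Lemma \ref{lem:labels}, the system $w=w(\Sigma)$ exists and determines $\Sigma$ on each $O_j$. By \eqref{eq:glue}, it also determines $\Sigma$ on each $-O_j$, and the map is $G$-equivariant. Since $w^*=w(-\Sigma)$, admissibility need only be checked for the columns of $w$.

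Among all the pairs in Proposition \ref{prop:orthant}, an entry in which the last letter occurs twice has the shape $ijj$, $ikjj$, $ijkj$ or $ijkkj$. The reverses of $kkiij$ and $kikij$ have the shapes $ikkjj$ and $ikjkj$, so they are not entries of $w(-\Sigma)$. This excludes \eqref{eq:extra}.

The three conditions in Table \ref{tab:columns} follow from \eqref{eq:convex}.
\begin{itemize}
\item For $(iij,\nil)$, the form $f_0=t-x+y$ equals $2$ on $\be_k-\be_i$. So this is not a ray, and $w_{ki}=\nil$.
\item For $(ij,kkj)$, the form $x-y$ equals $2$ on $\be_i-\be_k$. So $w_{ik}=\nil$.
\item For $(ij,kkij)$, the form $f_0=t-y$ equals $2$ on $\be_i-\be_j-\be_k$. So this is not a ray, and column $i$ of $w^*$ is not of type III or IV. As $w_{ij}=ij$, this means $ik\not\subseteq w_{ik}$.\qed
\end{itemize}

\subsection{The $g$-fan of $A_w$}

\begin{proposition}\label{prop:model}
Let $w$ be admissible, with column $C=(w_{ij},w_{kj})$. Then $\Sigma(A_w,e)$ restricts to $\Sigma(C)$ on $O_j$.
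\end{proposition}

\begin{proof}
The coordinate planes are the sets $\Theta_{S_p}$ of the simple modules $S_p$. By (F3), it suffices to show that a point $\theta$ in the interior of $O_j$ admits a semistable module exactly when it lies on a wall of $\Sigma(C)$.

Let $M$ be $\theta$-stable. Its socle lies in $\add S_j$, and its top has no summand $S_j$. Hence a basis word which acts nontrivially on $M$ extends to a basis word from $i$ or $k$ to $j$. By Lemma \ref{lem:factor}, $M$ is a module over the quotient of $A_w$ spanned by the letters and the factors of $w_{ij}$ and $w_{kj}$. Table \ref{tab:columns} shows that this quotient is a string algebra. So $M$ is a brick given by a walk in which every deep is $j$ and no peak is $j$.

In type 0 there is no such walk. In the other types, the directed ones are the factors of $w_{ij}$ and $w_{kj}$ from $i$ or $k$ to $j$. We list the rest. Write $u\vee u'$ for two directed walks joined at their common last letter $j$. If a proper prefix of one is a suffix of the other, then it gives both a quotient and a submodule, and $u\vee u'$ is not a brick.
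\begin{itemize}
\item In type I, only one arrow enters $j$, so deeps are ends of the walk. Thus the walk consists of two suffixes leaving a common peak. The shorter one is both a quotient and a submodule, so we get no brick.
\item In types II and III, at most one arrow leaves each of $i$ and $k$, so peaks are ends and the walk is some $u\vee u'$. In type II, $u\in\{ij,kij\}$ and $u'\in\{ijj,kijj\}$, and only $ij\vee kijj$ can be a brick. In type III, $u\in\{ij,kjij\}$ and $u'\in\{kj,ijkj\}$, and only $ij\vee kj$ can be a brick.
\item In type IV, the walks whose peaks are ends are $ij\vee kj$, $ij\vee kkj$ and the non-brick $ij\vee ijkkj$. Any other walk is $j\leftarrow k\to k\to j$, possibly prolonged by the arrow $ij$ at one or both ends. If the left end is not prolonged, then $kj$ is a quotient and a submodule. If both ends are, the same holds for $ij\vee kj$. This leaves $N=(i\to j\leftarrow k\to k\to j)$.
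\end{itemize}
In particular, no band occurs.

Now let $M$ be any of the remaining string modules, directed or not. We compute $\Theta_M$ in the section $t=1$ of $O_j$. Every nonzero submodule $L$ has $Le_j\neq0$, and $\theta(L)\le\theta(M)$ if $Le_j=Me_j$. So if $\dim Me_j=1$, then $\Theta_M$ is the whole line $\theta(M)=0$. This gives all inner walls in type I. In the other types it gives, for the walks which are present,
\[
\begin{array}{c|ccccc}
M& ij & kj & kkj & kij,\ \ ij\vee kj & ij\vee kkj\\ \hline
\Theta_M& x=1 & y=1 & 2y=1 & x+y=1 & x+2y=1.
\end{array}
\]
Otherwise $\dim Me_j=2$, and only the nonsimple submodules $L$ with $\dim Le_j=1$ impose conditions:
\[
\begin{array}{c|ccccccc}
M& ijj & kijj & ij\vee kijj & ijkj & kjij & ijkkj & N\\ \hline
L& \text{none} & \text{none} & ij & kj & ij & kj,\ kkj & ij,\ kj\\
\Theta_M& [a_2|Y] & [a_2|b_2] & [a_1|b_2] & [a_2|m] & [m|b_2] & [a_2|n] & [n|b_1].
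\end{array}
\]
For each $C$, the union of these sets is the union of the inner walls of $\Sigma(C)$; compare Figure \ref{fig:fans}.
\end{proof}

\subsection{Proof of Theorem \ref{words}(2)}
Apply Proposition \ref{prop:model} to $A_w$ and to $A_w^{\rm op}=A_{w^*}$. It describes $\Sigma=\Sigma(A_w,e)$ on all six orthants $\pm O_j$. So $\Sigma$ is finite, and Lemmas \ref{lem:crossing} and \ref{lem:labels} show that it is a crossing fan with $w(\Sigma)=w$.

The forms listed for $\Sigma(C)$ in Section \ref{sec:fans}, and the form $s$, are at most $1$ on all rays of $\Sigma(C)$. Hence $\phi$ is convex along the walls inside orthants and along the walls of $\pm\sigma_+$.

It remains to treat a wall $\tau\subseteq\mathbb U_{ij}$. Let $f$ and $f'$ be the forms of the chambers at $\tau$ in $O_j$ and in $-O_i$. They agree on $\mathbb U_{ij}$, so convexity along $\tau$ means
\[
f(\be_k)+f'(-\be_k)\ge0 .
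\]
By Section \ref{sec:fans}, both terms are integers and are at least $-1$. By symmetry, it suffices to show that $f(\be_k)=-1$ implies $f'(-\be_k)=1$. The list of forms shows that $f(\be_k)=-1$ happens only if $w_{kj}$ has two letters $k$, and either $o\in\tau$ or the column has type IV. Allowing both orders of $i,k$, there are eight columns $(w_{ij},w_{kj})$ to consider. Let $C'$ be column $i$ of $w^*$, so that $\Sigma$ is $-\Sigma(C')$ on $-O_i$.
\begin{itemize}
\item $(\nil,kkj)$ and $(ij,kkj)$. By the conditions in Table \ref{tab:columns}, $w_{ik}=\nil$. Then every chamber in $-O_i$ contains $-\be_k$.
\item $(ikkij,kkij)$ and $(iikj,kiikj)$. Here $-\tau=[\be_j|2\be_j-\be_i]$ is a wall $[X|a_2]$ or $[Y|b_2]$ of $\Sigma(C')$. The chamber at such a wall always has form $s$.
\item $(ikj,kikj)$, $(ikkj,kkj)$, $(ijkkj,kkj)$ and $(ij,kkij)$. Here $C'$ has type I. This follows from the shape of $w_{ij}$ in the first three cases, and from $ik\not\subseteq w_{ik}$ in the last. Moreover $\tau$ is $[o|a_1]$ or $[a_1|a_2]$, so $\be_i\notin\tau$. Thus the chamber of $\Sigma(C')$ at $-\tau$ does not contain the ray $o$ of that fan, and it has form $x+y$.
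\end{itemize}
In each case $f'(-\be_k)=1$. This proves (2). The last assertion of Theorem \ref{words} follows from (1), (2) and Lemma \ref{lem:crossing}.\qed

\section{Proof of Theorem \ref{main}}

\subsection{Proof of Theorem \ref{main}(1)}
Let $w=w(\Sigma(A,e))$. By Lemma \ref{lem:d} and the description of $\Sigma(C)$, the numbers $l_{ij}$ and $r_{ij}$ count the letters $j$ and $i$ in $w_{ij}$, and $h_{ij}=1$ if and only if $ij\subseteq w_{ij}$. Hence $(d_{ij},d_{kj})$ distinguishes all columns in Table \ref{tab:columns}, except $(ikij,kij)$ from $(iij,kiij)$. For the former, $h_{ik}=1$ by Lemma \ref{lem:factor}. For the latter, column $i$ of $w^*$ has type II, so $w_{ik}\in\{\nil,iijk\}$ and $h_{ik}=0$. Thus $d(A,e)$ determines $w$, and $w$ determines the fan.\qed

\subsection{Proof of Theorem \ref{main}(2)}
By Theorem \ref{words}, we have to count the $G$-orbits of admissible systems. A \emph{loop} of a system is a factor $11$, $22$ or $33$ of an entry. The following two propositions give $37+24=61$ orbits, which completes the proof. The fans $\Sigma(A_w,e)$, for $w$ in Table \ref{tab:37} or unstarred in Table \ref{tab:24}, are representatives.

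\begin{proposition}
The admissible systems without loops form $37$ orbits.
\end{proposition}

\begin{proof}
The available columns are $(\nil,\nil)$, $(ij,\nil)$, $(ij,kij)$, $(ikij,kij)$ and those of type III. None carries a condition. Let $Q$ be the quiver with an arrow $ij$ whenever $ij\subseteq w_{ij}$. Call a path $pqr$ of $Q$ \emph{open} if $p\ne r$ and $pr$ is not an arrow. Its \emph{extensions} are those of the words $qpqr$ and $pqrq$ which are paths of $Q$. By the list of columns, its reverse and Lemma \ref{lem:factor}, an entry with more than two letters is either an open path, or an extension of an open path which is itself an entry.

Conversely, take any quiver $Q$ on $\{1,2,3\}$ without loops or multiple arrows. For each open path choose either nothing, or the path together with any set of its extensions. Let $w_{ij}$ be the longest word from $i$ to $j$ among the arrows and the chosen words, and $\nil$ if there is none. This is unambiguous, because $ikij$ requires the arrow $ik$, while $ijkj$ requires its absence. If no arrow enters $j$, then column $j$ is $(\nil,\nil)$. If only $ij$ does, it is $(ij,\nil)$, $(ij,kij)$ or $(ikij,kij)$. If two arrows do, it has type III. The same holds for $w^*$, so $w$ is admissible.

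Thus we count quivers with an independent choice at each open path, where a path with $0$, $1$ or $2$ extensions has $2$, $3$ or $5$ choices. Up to $G$ there are $13$ quivers: $1$, $2$, $4$ and $6$ with respectively $0$, $1$, $2$ and $3$ pairs of adjacent vertices. They are listed in Table \ref{tab:37}. Seven have no open path, and the next two give $2$ and $3$ orbits. For the oriented cycle only the number of chosen paths matters, which gives $4$. For the quiver with five arrows, the symmetry exchanges the two extensions of $123$, which gives $4$. For $\{12,21,23,31\}$ it exchanges the two open paths, which gives $(9+3)/2=6$. For $\{12,21,23,32\}$ the stabilizer is generated by $(13)$ and the reversal, and Burnside's lemma gives $(25+5+5+9)/4=11$. The total is $37$.
\end{proof}

\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.2}
\begin{tabular}{>{\raggedright\arraybackslash}p{4.3cm}|c|>{\raggedright\arraybackslash}p{6.2cm}|c}
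Arrows of $Q$ & Open paths & Maximal chosen words & Orbits\\ \hline\hline
none; $\{12\}$; $\{12,21\}$; $\{12,32\}$; $\{12,13,23\}$; $\{12,21,13,23\}$; all six & none & none & 7\\ \hline
$\{12,23\}$ & $123$ & none; $\{123\}$ & 2\\ \hline
$\{12,23,32\}$ & $123$ & none; $\{123\}$; $\{1232\}$ & 3\\ \hline
$\{12,23,31\}$ & $123,231,312$ & none; $\{123\}$; $\{123,231\}$; $\{123,231,312\}$ & 4\\ \hline
$\{12,21,23,32,31\}$ & $123$ & none; $\{123\}$; $\{1232\}$; $\{1232,2123\}$ & 4\\ \hline
$\{12,21,23,31\}$ & $123,312$ & none; $\{123\}$; $\{2123\}$; $\{123,312\}$; $\{2123,312\}$; $\{2123,3121\}$ & 6\\ \hline
$\{12,21,23,32\}$ & $123,321$ & none; $\{123\}$; $\{1232\}$; $\{1232,2123\}$; $\{123,321\}$; $\{1232,321\}$; $\{1232,2123,321\}$; $\{1232,3212\}$; $\{1232,2321\}$; $\{1232,2123,3212\}$; $\{1232,2123,3212,2321\}$ & 11\\ \hline
\end{tabular}
\medskip
\caption{The $37$ orbits without loops.}\label{tab:37}
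\end{table}

\begin{proposition}
The admissible systems with a loop form $24$ orbits.
\end{proposition}

\begin{proof}
Up to $G$, some entry has the factor $112$. Then $w_{12}=112$ by Lemma \ref{lem:factor}. Under this assumption, Table \ref{tab:columns} says the following.
\begin{itemize}
\item \emph{Row 1 and column 3.} The pair $(w_{13},w_{23})$ is $(\nil,\nil)$, $(\nil,23)$, $(\nil,233)$, $(1123,23)$ or $(1123,21123)$. The fourth requires $21\not\subseteq w_{21}$.
\item \emph{Column 2 and row 3.} The pair $(w_{31},w_{32})$ is $(\nil,\nil)$, $(\nil,32)$, $(311,3112)$ or $(3211,32112)$.
\item \emph{Column 1.} If $w_{31}=\nil$, then $w_{21}\in\{\nil,21,211,221\}$, where $221$ requires $w_{32}=\nil$. If $w_{31}=311$, then $w_{21}\in\{\nil,2311\}$. If $w_{31}=3211$, then $w_{21}=211$.
\item \emph{Row 2}, given the above. If $w_{23}=\nil$, then $w_{21}\ne2311$. If $w_{23}=23$, then $w_{21}\ne221$. If $w_{23}=233$, then $w_{21}\in\{\nil,21\}$ and $w_{31}=\nil$. If $w_{23}=21123$, then $w_{21}=211$.
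\end{itemize}
The $29$ solutions are shown in Table \ref{tab:24}.

An element of $G$ which carries one solution to another moves an entry of the shape $ppq$ or $qpp$ to $112$, and it is determined by that entry. Besides $w_{12}$, a solution has at most one such entry, namely $221$, $211$, $233$ or $311$. Only one solution has the entry $221$. The nine solutions with $211$ form a $3\times3$ array, which the reversal transposes; this gives three repetitions. On the four solutions with $233$, the reversal composed with $(13)$ exchanges the positions of $w_{21}$ and $w_{32}$; this gives one repetition. On the five solutions with $311$, the reversal composed with $(23)$ exchanges the positions of $w_{21}$ and $w_{13}$; this gives one more. So there are $29-5=24$ orbits.
\end{proof}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
$\begin{array}{c||c|c|c|c}
(w_{13},w_{23})\ \backslash\ (w_{31},w_{32}) & (\nil,\nil) & (\nil,32) & (311,3112) & (3211,32112)\\ \hline\hline
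(\nil,\nil) & \nil,\ 21,\ 211,\ 221 & \nil,\ 21,\ 211^\star & \nil & 211\\ \hline
(\nil,23) & \nil,\ 21,\ 211 & \nil,\ 21,\ 211 & \nil,\ 2311 & 211\\ \hline
(\nil,233) & \nil,\ 21 & \nil^\star,\ 21 & - & -\\ \hline
(1123,23) & \nil & \nil & \nil^\star,\ 2311 & -\\ \hline
(1123,21123) & 211^\star & 211^\star & - & 211\\ \hline
\end{array}$
\medskip
\caption{The possible words $w_{21}$ when $w_{12}=112$. A dash means that there is no solution. Omitting the five starred solutions leaves one from each of the $24$ orbits.}\label{tab:24}
\end{table}

\begin{remark}
The two configurations excluded by ring theory in \cite[Proposition 5.2]{AHIKM3} simply violate the gluing rule \eqref{eq:glue}. In the first, row $1$ forces $w_{12}=12332$ while column $2$ forces $w_{12}=1232$. In the second, row $1$ forces $w_{13}=1223$ while column $3$ forces $w_{13}=123$.
\end{remark}

\end{document}
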